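# A short proof of the Simões–Ramos Batista theorem on triply periodic minimal surfaces of genus seven

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simões and Ramos Batista constructed a family of embedded triply periodic minimal surfaces of genus 7 that joins Scherk's doubly periodic surface to the Hoffman–Wohlgemuth surface of genus 5. We give an elementary, self-contained proof. After a Möbius change of coordinate and a normalisation, both periods are integrals of functions that are pointwise monotone in both unknowns. This also shows that the solutions form a single analytic arc, and that the Hoffman–Wohlgemuth period problem in genus 5 has exactly one solution.

## 1. Introduction

We prove the following result, which is Theorem 1.1 of [1].

**Theorem 1.** *There is a continuous family $S_a$, $0<a<a^*$, of complete connected triply periodic minimal surfaces in $\mathbb R^3$ with these properties.*

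*(a) The quotient of $S_a$ by its translation group has genus 7.*

*(b) $S_a$ is generated by a fundamental piece whose boundary consists of eight curves in vertical symmetry planes and four curves in horizontal symmetry planes. The symmetry group of the piece is generated by the reflections in two vertical planes and the half-turns about two line segments of the piece.*

*(c) Successive reflections in the boundary of the piece produce $S_a$.*

*(d) Every $S_a$ is embedded. As $a\to a^*$, the limit is the Hoffman–Wohlgemuth surface of genus 5. As $a\to0$, the limit is two side-by-side copies of Scherk's doubly periodic surface.*

The limits are smooth on compact subsets of $\mathbb R^3$. The last assertion means that the quotient consists of two adjacent fundamental pieces, each of which, seen from its centre, converges to one period of Scherk's surface.

**Previous work.** The only earlier proof I know is that of [1]. It solves one period equation over an implicitly defined region, finds a sign change of the other period, and then determines where the zero set can end. It relies on:

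- a non-vanishing result for a period, due to Martín and Rodríguez [4];
- a covering-space identification of a boundary case with the triply periodic Costa surfaces of [3];
- the uniqueness and embeddedness results for those surfaces.

It also refers to the arguments of [3] for the reduction to two periods and for the embeddedness of $S_a$.

The Hoffman–Wohlgemuth surfaces [5] are constructed in [2]. Uniqueness for their period problem is reported in [1, §8] and [2, §1] as known only numerically.

**What is new.** The proof below uses none of the results just listed. Its key step is the monotonicity of the second period (Lemma 3). Existence then follows from the intermediate value theorem and one explicit test point. We also obtain uniqueness and analytic dependence of the solutions within the family of Weierstrass data, including the Hoffman–Wohlgemuth case (Theorem 2).

The Weierstrass data, the monotonicity of the first period, and the idea of rescaling the coordinate for the Scherk limit come from [1]. Proving embeddedness by exhibiting a graph in a box is standard; see for example [6]. We prove everything we use, apart from basic analysis, the Weierstrass representation and the Schwarz reflection principle [7].

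## 2. The data and the two periods

Let $D=\{|z|\le1,\ \operatorname{Im}z\ge0\}$, and let $C$ be its semicircle. For $-1<r<1$, the map
$$B_r(z)=\frac{z-r}{1-rz}$$
preserves $D$ and $C$. Put $B_{-1}=1$, $B_1=-1$ and $\theta_r=\arg B_r\in[0,\pi]$. Fractional powers of numbers in the closed upper half-plane are taken with arguments in $[0,\pi]$.

For $0<a<1$ and $0\le b,c\le1$, define
$$g=B_b^{1/2}\,B_{-c}^{1/2}\,B_{-a}^{1/4}\,z^{-1/4},\qquad dh=\frac{dz}{\sqrt z\,\sqrt{z+a}\,\sqrt{1+az}}. \tag{1}$$
Write $g=e^{\omega+i\theta}$, where
$$\theta=\tfrac12(\theta_b+\theta_{-c})-\tfrac14(\theta_0-\theta_{-a}).$$
For $\operatorname{Im}z>0$ we have
$$\partial_r\theta_r=\big(|z-r|^{-2}+|1-rz|^{-2}\big)\operatorname{Im}z>0. \tag{2}$$
Hence $0<\theta_0-\theta_{-a}<\theta_b$, and so
$$0<\theta<\tfrac12(\theta_b+\theta_{-c})\le\pi\qquad(\operatorname{Im}z>0). \tag{3}$$

On $C$, with $z=e^{it}$, we have $\omega=0$ and $dh=i\,dt/|1+ae^{it}|$. The two periods are
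$$P(a,b,c)=\int_0^\pi\frac{\cos\theta(e^{it})}{|1+ae^{it}|}\,dt,\qquad Q(a,b,c)=b^{-1/4}\int_0^b\big(|g|-|g|^{-1}\big)\,dh .$$

To compare with [1], put $Z=B_{-a}(z)$, $\tilde b=B_{-a}(b)$ and $\tilde x=B_a(c)$. Then
$$g^4=Z\,\frac{1-aZ}{Z-a}\Big(\frac{Z-\tilde b}{1-\tilde bZ}\Big)^2\Big(\frac{Z+\tilde x}{1+\tilde xZ}\Big)^2,\qquad dh=\frac{dZ}{\sqrt{Z(Z-a)(1-aZ)}}.$$
For $a<c<1$ and $0<b<1$ these are, up to scale, the data of [1], and $P=Q=0$ are its period conditions. For $c=a$ they are the data of the Hoffman–Wohlgemuth surface of genus 5; see [1, (28)] and [2]. That surface is the one given by these data when the periods close.

**Theorem 2.** *For each $a\in(0,1)$, the system $P=Q=0$ has exactly one solution $(b(a),c(a))\in(0,1)^2$. It depends real-analytically on $a$ and tends to $(1,1)$ as $a\to0$. There is exactly one $a^*\in(0,1)$ with $c(a^*)=a^*$, and $c(a)>a$ if and only if $a<a^*$.*

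## 3. The period problem

**Lemma 3.** *For fixed $a$, the functions $P$ and $Q$ extend continuously to $[0,1]^2\setminus\{(0,0)\}$. On $(0,1)^3$ they are real-analytic, and*
$$P_b<0<P_c,\qquad Q_b>0,\qquad Q_c>0 .$$

*Proof.* The integrand of $P$ is bounded, continuous in the parameters, and analytic for $(a,b,c)\in(0,1)^3$ and $t\in[0,\pi]$. The signs of $P_b$ and $P_c$ follow from (2) and (3).

In $Q$, substitute $z=b\tau$ and put
$$m=\frac{1-\tau}{1-b^2\tau}\cdot\frac{z+c}{1+cz}.$$
Then $|B_bB_{-c}|=bm$, and $Q=\int_0^1(F_+-F_-)\,d\tau$ with
$$F_+=\frac{m^{1/2}}{\tau^{5/4}}\left[\frac{z}{(z+a)(1+az)}\cdot\frac{z}{(1+az)^2}\right]^{1/4},\qquad F_-=\frac{m^{-1/2}}{\tau^{1/4}}\left[\frac1{(z+a)^3(1+az)}\right]^{1/4}.$$

For fixed $\tau\in(0,1)$, the function $m$ has positive derivatives in $b$ and $c$. The two fractions in the first bracket increase with $z\in(0,1)$, since their reciprocals are $1+a^2+a(z+1/z)$ and $1/z+2a+a^2z$. The second bracket decreases with $z$. So $F_+$ has positive derivatives in $b$ and $c$, and $F_-$ has negative ones.

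Since $\tau(1-\tau)\max(b,c)\le m\le1$, both $F_\pm$ are $O(\tau^{-3/4}(1-\tau)^{-1/2})$, locally uniformly for $(b,c)\ne(0,0)$. This gives continuity. On $(0,1)^3$, each $F_\pm$ is a fixed integrable function of $\tau$ times a function analytic in the parameters and in $\tau\in[0,1]$. This gives analyticity and justifies differentiation under the integral. ∎

### Proof of Theorem 2

We use the following observation twice.

**(U)** *Suppose one function of two variables is strictly increasing in both, and another is strictly increasing in one and strictly decreasing in the other. Then they have at most one common zero in a rectangle.*

Indeed, between two zeros of the first function the variables move in opposite directions, so the second function changes.

**Step 1: three signs.** Fix $a$ and omit it from the notation.

(i) *$Q<0$ if $b=0$ or $c=0$.* In the first case $F_+=0$. In the second, $|g|^4=zB_{-a}B_b^2<1$ on $(0,b)$.

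(ii) *$P>0$ if $c=1$.* Here (3) gives $0<\theta<\pi/2$.

(iii) *$P<0<Q$ at $(b,c)=(1,c_0)$, where $c_0=1/(1+2a)$.* Put $k_r=\frac{1-r}{1+r}$ and $w=\frac{1-z}{1+z}$. Then
$$B_{-r}(z)=\frac{1-k_rw}{1+k_rw},\qquad k_a+2k_{c_0}=1 .$$
For $0<r<1$, convexity of artanh and concavity of arctan give
$$\log B_{-r}(z)=-2\operatorname{artanh}(k_rw)>k_r\log z\qquad(0<z<1),$$
$$\theta_{-r}(e^{it})=2\arctan\big(k_r\tan\tfrac t2\big)>k_r\,t\qquad(0<t<\pi).$$
Thus $4\omega=2\log B_{-c_0}+\log B_{-a}-\log z>0$ on $(0,1)$. Likewise $4\theta=2\pi+2\theta_{-c_0}+\theta_{-a}-t>2\pi$ on the open semicircle. This proves (iii).

**Step 2: existence and uniqueness.** By (i) and (iii), $Q(1,c_1)=0$ for some $c_1\in(0,c_0)$. By Lemma 3 and (i), each $c\in[c_1,1]$ has a unique $\beta(c)\in(0,1]$ with $Q(\beta(c),c)=0$. The function $\beta$ is continuous, and equals 1 only at $c_1$. (The strict monotonicity of the integrands in Lemma 3 persists on the sides $b=1$ and $c=1$.)

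At $c=c_1$ we have $P(\beta(c),c)<P(1,c_0)<0$. At $c=1$ we have $P(\beta(c),c)>0$ by (ii). So $P=Q=0$ has a solution in $(0,1)^2$. It is unique by (U). Since $P_bQ_c-P_cQ_b<0$, the implicit function theorem shows that it is analytic in $a$.

**Step 3: $a\to0$.** Fix $b,c\in(0,1]$ with $bc<1$. We claim that $Q\to-\infty$.

On $(0,b)$ we have $|g|\le\lambda:=(1+a/z)^{1/4}$. So the positive part of $(|g|-|g|^{-1})\,dh$ has integral at most
$$\int_0^\infty(\lambda-\lambda^{-1})\frac{dz}{\sqrt{z(z+a)}},$$
which is finite and, by scaling, independent of $a$. The pointwise limit of $(|g|-|g|^{-1})\,dh$ is $(f-f^{-1})\,dz/z$, where $f=|B_bB_{-c}|^{1/2}$. Since $f(0)=\sqrt{bc}<1$, Fatou's lemma shows that the integral of the negative part tends to infinity. This proves the claim.

Hence, for each $r\in(0,1)$, both $Q(a,r,1)$ and $Q(a,1,r)$ are negative for small $a$. By monotonicity, $b(a)>r$ and $c(a)>r$. So $(b(a),c(a))\to(1,1)$.

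**Step 4: the case $c=a$.** Here
$$g\,dh=\frac{B_b^{1/2}}{z^{3/4}}\,\frac{(z+a)^{1/4}}{(1+az)^{5/4}}\,dz,\qquad \frac{dh}g=\frac{B_b^{-1/2}}{z^{1/4}}\,\frac{(1+az)^{1/4}}{(z+a)^{5/4}}\,dz. \tag{4}$$
For $0<z<1$, the ratio $\frac{z+a}{1+a}$ increases with $a$, and $\frac{1+az}{1+a}$ decreases. By (4), $(1+a)\,Q(a,b,a)$ is strictly increasing in $a$.

By Cauchy's theorem, $P=\operatorname{Im}\int_Cg\,dh=-\operatorname{Im}\int_{-1}^1g\,dh$. On the intervals $(-1,-a)$, $(-a,0)$, $(0,b)$, $(b,1)$, the argument of $g\,dh/dz$ is $0$, $-\pi/4$, $\pi/2$, $0$ respectively. Substituting $z=-a\tau$ on the second interval gives
$$\frac{P(a,b,a)}{\sqrt a}=\frac1{\sqrt2}\int_0^1\frac{B_{-b}(a\tau)^{1/2}\,(1-\tau)^{1/4}}{\tau^{3/4}\,(1-a^2\tau)^{5/4}}\,d\tau-\int_0^b\frac{|B_b|^{1/2}}{z^{3/4}}\left[\frac{z+a}{a^2(1+az)^5}\right]^{1/4}dz .$$
The first integrand increases strictly with $a$, and the second decreases. So (U) applies to $(1+a)Q$ and $P/\sqrt a$ as functions of $(a,b)$. Therefore $c(a)=a$ for at most one $a$.

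Now take $b=1$ and let $a\to1$. The first integral tends to $\int_0^1\tau^{-3/4}(1-\tau)^{-1}d\tau=\infty$, while the second stays bounded. So, for $a$ near 1, we have $P(a,b,c)\ge P(a,1,a)>0$ whenever $c\ge a$. Hence $c(a)<a$ for such $a$. By Step 3, $c(a)>a$ for $a$ near 0. Continuity of $c(a)$ completes the proof. ∎

## 4. The embedded surface

Fix $a<a^*$ and take $b=b(a)$, $c=c(a)$, so that $-1<-c<-a<0<b<1$. We regard $D$ as a hexagon with these six vertices. Define
$$X(z)=\operatorname{Re}\int_0^z\Big(\tfrac12(g^{-1}-g),\ \tfrac1{2i}(g^{-1}+g),\ 1\Big)\,dh,\qquad \Sigma=X(D).$$
This is the Weierstrass representation with the sign of $x_2$ reversed.

Away from the vertices, $X$ is a conformal minimal immersion. At a vertex $z_0$, use the coordinate
$$\zeta=(z-z_0)^{1/4}\ \ (z_0=0,-a),\qquad \zeta=(z-z_0)^{1/2}\ \ (z_0=b,-c),\qquad \zeta=\log(z/z_0)\ \ (z_0=\pm1). \tag{5}$$
In it, $D$ is a sector of angle $\pi/4$ in the first case and $\pi/2$ in the others. By (1), the forms $g\,dh$, $dh/g$ and $dh$ are holomorphic in $\zeta$ and do not all vanish at $\zeta=0$. So $X$ extends to a minimal embedding of a small $\zeta$-disc.

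### The edges

Along $(0,1)$, $C$, $(-1,-a)$, $(-a,0)$, traversed counterclockwise, $dh$ has directions $1,i,-1,-i$. By the argument principle,
$$h=\int_0^zdh=v+iu$$
maps $D$ homeomorphically onto a rectangle $0\le v\le H$, $0\le u\le W$. In these coordinates $X_3=v$, and
$$\partial_uX=\cosh\omega\,(\sin\theta,\ \cos\theta,\ 0),\qquad \partial_vX=(-\sinh\omega\cos\theta,\ \sinh\omega\sin\theta,\ 1). \tag{6}$$

On $(-a,0)$ we have $v=0$ and $\theta=\pi/4$. So $X$ maps $[-a,0]$ monotonically onto the segment from $(L,L,0)$ to the origin, for some $L>0$. By (6) and the period conditions,
$$X_2(b)=\tfrac12b^{1/4}Q=0,\qquad X_2(-1)-X_2(1)=P=0 .$$
Together with (6), this gives the following table.

| Edge | On the edge | The image lies in |
|---|---|---|
| $[0,b]$ | $u=0,\ \theta=\pi/2$ | $x_1=0$ |
| $[b,1]$ | $u=0,\ \theta=0$ | $x_2=0$ |
| $C$ | $v=H,\ \omega=0$ | $x_3=H$ |
| $[-1,-c]$ | $u=W,\ \theta=\pi$ | $x_2=0$ |
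| $[-c,-a]$ | $u=W,\ \theta=\pi/2$ | $x_1=L$ |
| $[-a,0]$ | $v=0,\ \theta=\pi/4$ | $x_1=x_2,\ x_3=0$ |

On the first five edges, (6) shows that the normal derivative of $X$ is perpendicular to the listed plane. So $\Sigma$ continues analytically across each of them by reflection in that plane. Across the last edge it continues by the half-turn
$$\rho(x_1,x_2,x_3)=(x_2,x_1,-x_3).$$
Let $\Gamma$ be the group generated by these edge involutions, and put $S_a=\Gamma\Sigma$.

### The hexagon is embedded in a box

**Lemma 4.** *$X$ is injective, and $\Sigma\subset K:=[0,L]^2\times[0,H]$. The only contacts of $\Sigma$ with the faces of $K$ are those in the table, together with $X_2(0)=0$ and $X_2(-a)=L$.*

*Proof.* We have $X_3=v$. By (3), (6) and the last row of the table, $\partial_uX_1>0$ for $0<u<W$. Hence $(X_1,X_3)$ is injective. The claims about the horizontal faces also follow from $X_3=v$.

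The harmonic function $X_1$ extends evenly across $(b,1]\cup C\cup[-1,-c)$. By the strong maximum principle, it attains its extrema only on $[-c,b]$.

Likewise, $X_2$ extends evenly across the open edges $(0,b)$, $C\setminus\{\pm1\}$ and $(-c,-a)$. So it attains its extrema only on the other three closed edges.

In both cases the values on the remaining edges were found above and lie in $[0,L]$. ∎

### Embeddedness of $S_a$

Let $\Gamma_0$ be the group generated by the reflections in the faces of the box $K\cup\rho K=[0,L]^2\times[-H,H]$. Then $\Gamma=\Gamma_0\cup\Gamma_0\rho$. Each $\Gamma_0$-orbit meets this box exactly once. The $\Gamma_0$-stabiliser of a point of the box is generated by the reflections in the faces containing it.

By Lemma 4, $\Sigma\cap\rho\Sigma$ is the diagonal segment, which $\rho$ fixes pointwise. It follows that a point $x\in\Sigma$ lies in $\gamma\Sigma$, with $\gamma\in\Gamma$, only if $\gamma x=x$. It also follows that the stabiliser of $x$ in $\Gamma$ is generated by the involutions of the edges through $x$.

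Thus, near $x$, the set $S_a$ consists of 1, 2, 4 or 8 copies of $\Sigma$. By Schwarz reflection and (5), they form one smooth embedded disc.

The copies of $\Sigma$ are locally finite, so $S_a$ is properly embedded and hence complete. It is connected because the edge involutions generate $\Gamma$.

### Proof of (a)

The lattice $\Lambda=2L\mathbb Z\times2L\mathbb Z\times4H\mathbb Z\subset\Gamma_0$ has index 16 in $\Gamma$. The generating reflections of $\Gamma_0$ preserve the two sides of $S_a$, since $S_a$ meets their planes orthogonally. So $S_a/\Lambda$ is orientable.

It is tiled by 16 hexagons with 48 edges. Four vertices of $\Sigma$ have stabilisers of order 4, and two have stabilisers of order 8. So the tiling has $4\cdot4+2\cdot2=20$ vertices. Hence $\chi=20-48+16=-12$, and the genus is 7.

It remains to see that $\Lambda$ is the full translation group. The normal is vertical exactly where $g\in\{0,\infty\}$, that is, at the copies of $X(0)$, $X(b)$, $X(-a)$ and $X(-c)$. Put $p=X_3(b)$ and $q=X_3(-c)$; both lie in $(0,H)$. Modulo $\Lambda$, these points are as follows.

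| Over | $(0,0)$ | $(L,L)$ | $(L,0)$ | $(0,L)$ |
|---|---|---|---|---|
| Heights | $0,\ 2H,\ \pm p,\ 2H\pm p$ | $0,\ 2H$ | $q,\ 2H-q$ | $-q,\ 2H+q$ |

A translation of $S_a$ permutes them. It preserves the only vertical line that carries six, so it is vertical modulo $\Lambda$. It then preserves both $\{0,2H\}$ and $\{q,2H-q\}$ modulo $4H$, so it lies in $\Lambda$.

### Proof of (b) and (c)

Let $\Delta$ be the group of order 8 generated by the reflections in $x_1=0$ and $x_2=0$ and the half-turns about the lines $x_1=\pm x_2$, $x_3=0$. The fundamental piece is
$$\Pi=\Delta\Sigma=S_a\cap\big([-L,L]^2\times[-H,H]\big).$$
The reflections in the faces of this box belong to $\Gamma$, and the successive images of the box tile space. This proves (c).

By Lemma 4, $\partial\Pi$ consists of the copies of $X([-c,-a])$ and of $X(C)$. There are eight copies of the first arc, two in each vertical face. The arc $X(C)$ meets $x_2=0$ exactly at its two ends and misses $x_1=0$. So its eight copies form four closed curves, two in each horizontal face.

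The only corners of $\partial\Pi$ are $(\pm L,\pm L,0)$. Every symmetry of $\Pi$ therefore lies in the symmetry group of this square in $\mathbb R^3$, which has order 16. Reflection in $x_3=0$ is not a symmetry, because $\Pi\cap\{x_1=L\}$ lies in $x_3\ge0$ and contains $(L,0,q)$. So the symmetry group of $\Pi$ is exactly $\Delta$. This proves (b).

## 5. The two limits

In each case we show that the Weierstrass forms converge away from one point, and that the part of $\Sigma$ near that point leaves every ball. All copies of that part then leave as well, since $|\gamma x|\ge|x|$ for $x\in K$ and $\gamma\in\Gamma$. At vertices, convergence of the forms is understood in the coordinates (5).

### Scherk's surface

Let $a\to0$ and put $z=a\xi$. By Theorem 2, $B_b\to-1$ and $B_{-c}\to1$, locally uniformly in $\xi$. So the data converge on the closed upper half-plane to
$$g=i\,\frac{(\xi+1)^{1/4}}{\xi^{1/4}},\qquad dh=\frac{d\xi}{\sqrt\xi\,\sqrt{\xi+1}}=\frac{4g\,dg}{g^4-1}.$$
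These are Scherk's data on the sector $\pi/4\le\arg g\le\pi/2$, $g\ne i$. Integration gives
$$\cos X_1=\frac{|g|^2-1}{|g^2+1|},\qquad \cos X_2=\frac{|g|^2-1}{|g^2-1|},\qquad e^{X_3}=\left|\frac{g^2-1}{g^2+1}\right|.$$
The limit therefore parametrises the part of Scherk's surface $e^{x_3}\cos x_2=\cos x_1$ in $[0,\pi]^2\times[0,\infty)$, and $L\to\pi$.

For $R>1$, consider $D\cap\{|z|\ge Ra\}$. The harmonic function $X_3$ is maximal on $C$ and increases with $|z|$ along the two real sides. So its minimum is attained on $|\xi|=R$. The limiting values of $X_3$ there tend uniformly to infinity with $R$, because $g\to i$ as $\xi\to\infty$. Hence this part of $\Sigma$ leaves every ball, and $H\to\infty$.

Thus $S_a$ converges to Scherk's surface, and $\Pi$ converges to one period of it. The quotient $S_a/\Lambda$ consists of $\Pi$ and its mirror image in $x_3=H$. By symmetry, this adjacent piece, seen from its centre $(0,0,2H)$, gives the second copy.

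### The Hoffman–Wohlgemuth surface

Let $a\to a^*$. Then $c\to a^*$ and $b\to b(a^*)\in(0,1)$. On $D\setminus\{-a^*\}$ the forms converge to (4), and $P=Q=0$ holds in the limit. So $X$ converges to the Hoffman–Wohlgemuth immersion $X^*$, and $H$ tends to a finite $H^*>0$.

By (4), there is $\kappa>0$ such that
$$X_1^*=\kappa\operatorname{Re}\big(e^{i\pi/4}(z+a^*)^{-1/4}\big)+O(1)\longrightarrow+\infty\qquad\text{as }z\to-a^*\text{ in }D. \tag{7}$$
Consider a small half-disc $D\cap\{|z+a^*|\le\varepsilon\}$, with $a$ so close to $a^*$ that $-c$ and $-a$ lie inside its diameter. The function $X_1$ extends evenly across the diameter to the left of $-c$, and is non-increasing along the rest of it. So its minimum on the half-disc is attained on $|z+a^*|=\varepsilon$, where $X_1\to X_1^*$. By (7), this part of $\Sigma$ leaves every ball as $a\to a^*$ and then $\varepsilon\to0$. In particular, $L\to\infty$.

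Hence $S_a$ converges to the surface $S^*$ generated from $X^*(D\setminus\{-a^*\})$ by the involutions of the five remaining edges.

Finally, we check directly that $S^*$ has the stated type. The inequalities $X_1^*,X_2^*\ge0$ pass to the limit, and $X^*$ is proper by (7). So Lemma 4 and the embeddedness argument apply with $L=\infty$.

In $\zeta=(z+a^*)^{1/4}$, the form $dh/g$ has a double pole without residue, while $g\,dh$ and $dh$ are holomorphic. So the quotient of $S^*$ by the translation $(0,0,4H^*)$ has $16/8=2$ planar ends. Its compactification is tiled by 16 pentagons, with 40 edges and $3\cdot4+2\cdot2=16$ vertices. Thus $\chi=-8$, and the genus is 5.

This proves (d) and completes the proof of Theorem 1. ∎
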